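# A short computation of the Spin polynomial of a Dolgachev surface

Claude

*Autonomous unpublished manuscript*

## I. Introduction

The Spin polynomials of Pidstrigatch and Tyurin [PT], [Ty] count anti self dual connections together with a harmonic spinor. Let $S$ be a simply connected Dolgachev surface whose multiple fibres have coprime multiplicities $p,q\ge1$. Let $Q$ be its intersection form, and let $k$ be the primitive class for which a fibre has class $pqk$. The Chern classes $c_1=K_S+2nk$ and $c_2=2$, with a metric whose period is near $k$, give a quartic Spin polynomial $q_S(n)$. We give a new proof of the following result of Bauer and Pidstrigatch [BP].

**Theorem.** *One has $q_S(n)=a(n)Q^2+b(n)Qk^2+c(n)k^4$ with*
$$a(n)=3n,\qquad b(n)=(2p^2q^2-2p^2-2q^2-1)\,n .$$

The proof in [BP] describes all stable bundles with a section or a cosection. These form many four dimensional families, of two types. That proof needs the universal sheaves of [Ba2], the infinitesimal structure of each family, an excess intersection formula, and a summation depending on $n$.

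None of this is used here. The Dirac operator has index zero, so $q_S(n)$ is $n$ times a Donaldson polynomial with one argument equal to $k$. That polynomial does not change when the bundles are twisted, and we twist by a class of square $-2$ orthogonal to $k$. The bundles with a section then form a disjoint union of reduced projective planes, of the expected codimension. One application of Porteous' formula gives
$$a(1)=3,\qquad b(1)+6\gamma=3(p^2q^2-p^2-q^2).$$
Here $\gamma$ is a degree on the moduli space with $c_2=1$. This space is a curve, and it is the only place where multiplicities occur. We find $6\gamma=(p^2-1)(q^2-1)$.

The closest earlier work on the method is by Leung [Leu] and Leness [Le]. The identity in index zero is due to Leung, who also found that in negative index the lower moduli spaces contribute. Leness computed the Porteous class away from the boundary. Twisting orthogonally to the fibre, so that only reductions of top level occur, is a device of Feehan and Leness [FL]. Our planes are familiar from wall crossing [FQ]. The description of the curve follows the treatment of $c_1=0$ in [Do], [FM1], [OV]. In that case Bauer [Ba1] determined the multiplicities, and the value of $\gamma$ is the analogue of his result for odd $c_1$. We prove what we need of all this.

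Chapter II passes to the Donaldson polynomial and states the general theorems we quote. Chapter III finds the dimension of the moduli space and the shape of the invariant. The curve, the planes and the Porteous class are the subject of chapter IV, and chapter V solves for the coefficients.

## II. Spin polynomials and Donaldson polynomials

### II.a Index zero

We identify $H_2(S)$, $H^2(S)$ and $\operatorname{Pic}S$, a lattice of rank $10$. We also identify a symmetric form with its polynomial, so that $Qk^2$ has the value $(x.x)(k.x)^2$ at $x$. A general fibre, the reduced multiple fibres and the canonical divisor have classes
$$F=pqk,\qquad F_p=qk,\qquad F_q=pk,\qquad K=\kappa k,\quad \kappa=pq-p-q .$$
The number $\kappa$ is odd, and $k^\perp/\mathbb Zk\cong-E_8$.

Walls are the hyperplanes $\zeta^\perp$ with $\zeta\equiv k \bmod 2$ and $-8\le\zeta^2<0$. Fix a chamber with $k$ in its closure and a generic metric with period in it. The ASD moduli space with $w_2\equiv k$ and $p_1=-8$ has real dimension $10$. We give it the orientation which is the complex one for Hodge metrics. Its Donaldson polynomial $D$ is a symmetric $5$-linear form, which depends only on the chamber [KM]. Put
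$$P=D(k,\cdot,\cdot,\cdot,\cdot).$$

Couple the Dirac operator of the $\mathrm{Spin}^{\mathbb C}$ structure $-K$ to the bundle with $c_1=K+2nk$ and $c_2=2$. By definition, $q_S(n)(x_1,\dots,x_4)$ is the signed count, for generic parameters, of pairs consisting of an ASD connection and a line in the kernel of its Dirac operator. The connection is required to lie in the usual representatives of $\mu(x_1),\dots,\mu(x_4)$.

**2.1 Lemma** (cf. [Leu]). $q_S(n)=nP$.

*Proof.* The four representatives cut out an oriented surface $T$ in the ASD moduli space, and $T$ is compact. Indeed, a limit with one bubble would satisfy at least two conditions of codimension two on a moduli space of real dimension two. A limit with two bubbles would be flat, which is impossible since $w_2\ne0$ and $\pi_1S=0$.

Over $T$ the Dirac operators reduce to a map $V_0\to V_1$ of complex bundles. The index theorem for families gives
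$$\operatorname{rk}V_0=\operatorname{rk}V_1,\qquad c_1(V_1-V_0)=\mu\big(\tfrac12(c_1-K)\big)=n\mu(k).$$
The pairs, with their orientation, are the zeros of the induced section of $V_1(1)$ on $\mathbb P(V_0)$. Their number is $c_1(V_1-V_0)[T]$. ∎

### II.b The choice of surface

Dolgachev surfaces with given multiplicities are deformation equivalent through elliptic surfaces [FM2, ch. I], so we may choose $S$. Let $J$ be a rational elliptic surface with a section and twelve nodal fibres. Its group of sections is $\mathbb Z^8$. Let $S$ be a logarithmic transform of $J$ at smooth fibres over two points $t_p,t_q$, chosen so that:

1. no nonzero section of $J$ meets the zero section over $t_p$ or $t_q$;
2. the double cover of $\mathbb P^1$ branched at $t_p,t_q$ is not the normalization of a bisection of $J$.

Both conditions hold for very general $(t_p,t_q)$. For the second, note that rational bisections form countably many families. If $f:\mathbb P^1\to J$ is a general member of a moving family, then $f^*T_J$ is globally generated of degree $2$. The family therefore has dimension at most $h^0(f^*T_J)-3=1$.

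All fibres of $S$ are irreducible. So an effective divisor orthogonal to $k$ has its class in $\mathbb Zk$, and so has a line bundle trivial on the generic fibre.

A class $L\in k^\perp\setminus\mathbb Zk$ thus defines a nonzero section of the Jacobian $J$ of $S$. Its value at $t_p$ is the pullback of $L|_{F_p}$ under the étale cover $J_{t_p}\to F_p$. By condition 1, $L|_{F_p}$ is nontrivial of degree zero, and so has no cohomology. The same holds on $F_q$. Adding one reduced fibre at a time, we obtain
$$H^1(L)\xrightarrow{\ \sim\ }H^1(L+C)\qquad\text{for } L\in k^\perp\setminus\mathbb Zk\text{ and } C\ge0\text{ supported on }F_p\cup F_q. \tag{1}$$

Write an integer as $m=lpq+\alpha q+\beta p$ with $0\le\alpha<p$ and $0\le\beta<q$. Then
$$|mk|=\alpha F_p+\beta F_q+|lF|,\qquad h^0(mk)=\max(l+1,0).$$
Replacing $m$ by $\kappa-m$ replaces $l$ by $-1-l$. Since $\chi(mk)=1$, Serre duality gives $H^1(mk)=0$ for $l\in\{0,-1\}$. In particular
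$$mk\text{ is effective for }m>\kappa,\qquad H^1(mk)=0\text{ for }-p-q<m<pq. \tag{2}$$

### II.c Stable sheaves

Choose an integral class $H$ in our chamber with $H.k$ odd. Adding a large multiple of $F$ makes it ample and keeps it in the chamber.

Let $M_\Delta$ be the moduli space of $H$-stable torsion free sheaves of rank two with $c_1=k$ and $c_2-c_1^2/4=\Delta$. By twisting, we may replace $c_1$ by any class congruent to $k$ modulo $2$. As $c_1.H$ is odd, $M_\Delta$ is projective and carries a universal sheaf $\mathcal E$ [HL, 4.6]. Put $M=M_2$ and $\mu(x)=(c_2(\mathcal E)-\frac14c_1(\mathcal E)^2)/x$.

Let $E$ be torsion free of rank two, with $c_1\equiv k \bmod 2$ and $\Delta\le2$. To a saturated subsheaf $L$ of rank one attach the class $\zeta=c_1(E)-2c_1(L)$. Stability means that $\zeta.H>0$ for all $L$. We have $4\Delta=-\zeta^2+4\ell$, where $\ell$ is the total colength of $L$ and $E/L$ in their double duals. So $\zeta^2\ge-8$, and equality forces $L$ and $E/L$ to be line bundles. Moreover
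$$(\zeta.H)(\zeta.k)\ge0. \tag{3}$$
This follows from the choice of chamber if $\zeta^2<0$, and from the Hodge index theorem otherwise.

We use four general theorems.

**Deformation theory** [HL, 4.5]. Every component of $M_\Delta$ has dimension at least $4\Delta-3$. Where equality holds, $M_\Delta$ is a local complete intersection. It is smooth of this dimension where $\operatorname{Hom}(E,E(K))=0$.

**Comparison** ([Mo], [Li]; see [GNY, 1.1]). If $M$ has the expected dimension $5$, then $D(x_1,\dots,x_5)=\int_M\mu(x_1)\cdots\mu(x_5)$. This is also used in [BP]. We shall see in addition that $M$ is generically smooth, that bundles are dense in it, and that the lower moduli spaces are empty or of the expected dimension.

**Cayley–Bacharach** [HL, 5.1]. Let $Z$ be a finite local complete intersection, and suppose that an extension of $I_Z(L)$ by $\mathcal O$ is locally free. Then a section of $K+L$ which vanishes on a subscheme of colength one in $Z$ vanishes on $Z$.

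**Porteous' formula** [Fu, 14.1, 14.4]. Let $V_0\to V_1$ be a map of bundles on a Cohen–Macaulay scheme $X$ of pure dimension, with $\operatorname{rk}V_1=\operatorname{rk}V_0+2$. Suppose that its kernels have dimension at most one, and that its degeneracy scheme $W$ is empty or of pure codimension three. Let $-\xi$ be the first Chern class of the kernel line bundle on $W$. Then
$$c_{3+i}(V_1-V_0)\cap[X]=\xi^i\cap[W]\qquad(i\ge0).$$
(Here $W$ is the zero scheme of a regular section of $V_1(1)$ on $\mathbb P(V_0)$.)

## III. The moduli space and the shape of the invariant

**3.1 Lemma.** *Let $E$ be a stable bundle with $c_1=k$ and $\Delta\le2$. Suppose that some $E(mk)$ has a section, which is automatic if $\Delta\le1$. After twisting by the least such $m$, there is an exact sequence*
$$0\to\mathcal O\to E\to I_Z(dk)\to0 \tag{$*$}$$
*with $d>0$ odd and $Z$ of length $\Delta$. If $Z$ lies in an effective divisor of class $rk$, then $d\le r$. In particular $M_\Delta$ is empty for $\Delta\le0$.*

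*Proof.* We have $\chi(E(mk))=2-\Delta$, and $H^2(E(mk))=0$ for large $m$ by stability. This gives a section if $\Delta\le1$. The divisorial zeros of a section are orthogonal to $k$ by (3), so for the least $m$ there are none. This gives $(*)$.

If $d>r$, write $d-r=i+\beta p$ with $0<i\le p$ and $\beta\ge0$. Then $I_Z((d-i)k)$ has a section. It lifts to $E(-ik)$ by (2), contrary to the choice of $m$.

Taking $r=0$ shows that $Z\neq\emptyset$. The last assertion follows by passing to double duals. ∎

Consequently all sheaves in $M_1$ are locally free, and are given by $(*)$ with $Z=\{z\}$. By Cayley–Bacharach, $z$ is a base point of $|K+dk|$. Suppose it lies on the fixed component $F_p$; the case of $F_q$ is symmetric. Then $d\le q$, so $\kappa+d<pq$, and $|K+dk|$ consists of a single divisor
$$G=jF_p+\beta F_q,\qquad 0<j<p,\quad 0\le\beta<q,\quad jq\equiv d-q \pmod p. \tag{4}$$
Since $j\neq0$, in fact $d<q$. The space $\operatorname{Ext}^1(I_z(dk),\mathcal O)=H^1(I_z(G))^*$ is one dimensional. Thus $\dim M_1\le1$, and $M_1$ is a local complete intersection curve, possibly empty.

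**3.2 Proposition.** *Every component of $M$ has dimension five, and its general point is a smooth point representing a bundle.*

*Proof.* A sheaf in $M$ which is not locally free is the kernel of a surjection $E_1\to\mathcal O_z$ with $E_1\in M_1$. Such sheaves depend on at most $1+2+1=4$ parameters. It suffices to prove the same bound for bundles $E$ admitting a nonzero map $\phi:E\to E(K)$. Take $c_1=k$, and note that $\phi$ is traceless because $p_g=0$.

We first show that 3.1 applies. If $\det\phi=0$, then $\phi$ induces a nonzero map $E/L\to L(K)$, where $L=\ker\phi$. So $K-\zeta$ is effective. By (3) it is orthogonal to $k$, and hence $L\in\mathbb Zk$.

If $\det\phi\ne0$, its divisor is $(p-2)F_p+(q-2)F_q$. Trivialize $K$ by a rational section with divisor $(p-1)F_p-F_q$. Then $\det\phi$ becomes a function on $\mathbb P^1$ with divisor $t_q-t_p$. Over the double cover $B$ branched at these points, $E$ splits on the generic fibre into conjugate eigenbundles $\eta$ and $\eta^{-1}$, necessarily of degree zero. By condition 2 the map $\eta:B\to J$ factors through a section. So $\eta$ equals its conjugate $\eta^{-1}$, and is trivial because $J$ has no torsion sections. Thus $E$ has sections on the generic fibre, and some $E(mF)$ has a section.

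Now we count the bundles given by 3.1. For fixed $d$ and $Z$, the extensions form a projective space of dimension
$$h=h^1(I_Z(K+dk))-1=h^0(I_Z(K+dk)).$$
Write $|K+dk|=G+|lF|$, where $l\ge0$ by (2). If $l=0$, the number of parameters for $Z$ plus $h$ is at most $4+0$ when $Z\not\subset G$, and at most $2+1$ when $Z\subset G$.

If $l\ge1$, Cayley–Bacharach shows that $Z$ lies in $G$ or in a fibre disjoint from $G$. So $Z$ lies in a full fibre, or else $p,q\ge2$ and $Z\subset F_p+F_q$. In both cases 3.1 gives $d\le pq$, hence $l=1$. The count is then at most $2+2$ when $Z\subset G$, and at most $3+1$ otherwise. ∎

**3.3 Proposition.** *The form $P$ is the same for all chambers with $k$ in their closure, and $P=aQ^2+bQk^2+ck^4$ for some constants $a,b,c$.*

*Proof.* Let $H,H'$ be polarizations as in II.c, and take $c_1=k$. If $E$ is stable for only one of them, some $\zeta$ has opposite signs on $H$ and $H'$. By (3), $\zeta\in k^\perp\setminus\mathbb Zk$. Writing $\zeta=k+2y$ gives $\zeta^2=4y^2\le-8$. So $E$ is an extension of two line bundles in $k^\perp$.

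Choose $\theta\in\operatorname{Pic}^0F$ outside the countable image of $\operatorname{Pic}S$. The determinant of $R\Gamma(E|_F\otimes\theta)$ gives a section of a line bundle of class $\mu(F)$, and this section is nonzero at the extensions just found. Its zero scheme therefore lies in the open subscheme common to both moduli spaces. Hence $\int_M\mu(F)\mu(x)^4=pqP(x)$ is the same for $H$ and $H'$.

It follows that $P$ is invariant under the automorphisms of $S$ given by translation by sections of $J$. (These replace the diffeomorphisms of [FM1] used in [BP].) They fix $k$ and act trivially on $k^\perp/\mathbb Zk$. The real isometries with these two properties form the group $U\cong\mathbb R^8$ of maps
$$x\mapsto x+(k.x)y-(y.x)k-\tfrac12(y.y)(k.x)k,\qquad y\in(k^\perp/\mathbb Zk)\otimes\mathbb R .$$
Translation by $\eta\neq0$ changes $H$ on the generic fibre by $\pm(H.F)\eta\ne0$. So the translations form a discrete subgroup of rank eight in $U$. This subgroup is Zariski dense, and $P$ is invariant under $U$.

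Fix a real class $v$ with $v.v=0$ and $v.k=1$. Any $x$ with $k.x\ne0$ is equivalent under $U$ to $(k.x)v+\frac{x.x}{2k.x}k$. Thus $P$ is a combination of the functions $Q^ik^{4-2i}$ with $0\le i\le4$. Since $P$ is a polynomial, only $i\le2$ can occur. ∎

## IV. Bundle theory

### IV.a The curve $M_1$

Suppose that $|K+dk|$ consists of a single divisor $G=\{g=0\}$. Let $z$ be a point of $S$ with values in a local ring $B$. Since $H^1(-dk)=0$, the local to global sequence for Ext and Serre duality give an exact sequence
$$0\to\operatorname{Ext}^1(I_z(dk),\mathcal O)\to B\xrightarrow{\,g(z)\,}B. \tag{5}$$
An extension is locally free exactly when its class maps to a unit. So a locally free extension $E_z$ exists if and only if $z$ is a point of the scheme $G$, and it is then unique up to units.

**4.1 Lemma.** *For each odd $d$ with $0<d<q$ and $d\not\equiv q \bmod p$, the map $z\mapsto E_z$ is a bijection from $F_p$ onto a component of $M_1$. On $F_p$ the class $\mu(x)$ has degree $F_p.x$. These curves, and those obtained by exchanging $p$ and $q$, are distinct and are all the components.*

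*Proof.* We saw after 3.1 that every point of $M_1$ arises in this way. Conversely, a line bundle destabilizing $E_z$ has class $dk-C$, with $C$ effective, $z\in C$ and $(2C-dk).H<0$. By (3), $C$ is supported on fibres. Then $C\ge F_p$, contradicting $d<q$. So $E_z$ is stable.

Since $H^0(I_z(mk))=0$ for $m<q$, the defining sequence of $E_z$ is the one in 3.1, and $h^0(E_z)=1$. Thus the bundle determines $d$ and $z$.

Normalize the family on $S\times F_p$ so that its direct image on $F_p$ is trivial. It then has a section whose zero scheme is the diagonal copy of $F_p$. On this curve its determinant is that of the normal bundle, of degree $-K.F_p=0$. So $c_1$ is pulled back from $S$, and $\mu(x)=c_2/x=F_p.x$. ∎

**4.2 Proposition.** *With $j$ as in (4), this component has multiplicity $j(p-j)$.*

*Proof.* Let $(A,\mathfrak m)$ be the local ring of $M_1$ at its generic point. Let $\mathcal E$ be the universal bundle over $A$, and $E=E_z$ its reduction, with section $\sigma$. The normal bundle $\nu$ of $F_p$ has order $p$. By (4) and adjunction, $\det E|_{F_p}=\nu^{j+1}$. So $E|_{F_p}$ is an extension of $\nu^{j+1}(-z)$ by $\mathcal O(z)$, and each twist of degree zero has $h^0=h^1=1$. We may therefore write
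$$R\Gamma(\mathcal E|_{F_p}\otimes\nu^i)=[A\xrightarrow{\ \vartheta_i\ }A],\qquad\vartheta_i\in\mathfrak m .$$
We shall express the equations of $A$ in terms of the $\vartheta_i$.

*A symmetry.* Put $E'=E(F_p-dk)$ and $d'=2q-d$. By (2), the section of $I_z(F_p)$ lifts to a section $\sigma'$ of $E'$. The divisor of $\sigma\wedge\sigma'$ is $F_p$, and $H^0(E'(-F_p))=H^0(E(-dk))=0$. So $\sigma'$ vanishes at a single point $z'\in F_p$, and $E'$ is an extension of $I_{z'}(d'k)$ by $\mathcal O$. The class $K+d'k$ is that of
$$G'=(p-j)F_p+(q-2-\beta)F_q.$$
It is effective by (2), so $\beta\le q-2$ and $|K+d'k|=\{G'\}$. By (5) the point $z'$ determines the bundle, so $z\mapsto z'$ is an automorphism of $F_p$.

The next two steps do not use $d<q$. They therefore apply also to $E'$, with $j$ replaced by $p-j$ and $\vartheta_i$ by $\vartheta_{i-j}$.

*Two relations.* For $i\ge-1$ the sheaf $I_z(K-iF_p)\subset I_z((q-1)F_q)$ has no sections. So Serre duality and $(*)$ give
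$$h^2(E(iF_p))=h^0(K-dk-iF_p)=h^0(G'-(i+2)F_p).$$
This is $1$ for $i=-1$, and $0$ for $i=p-j-1$. The bundle $E(-F_p)=E'(-d'k)$ has no sections and has $\chi=1$. Hence
$$R\Gamma(\mathcal E(-F_p))=A[-2], \tag{6}$$
and $A$ is a quotient of $H^1\big(\mathcal E((p-j-1)F_p)/\mathcal E(-F_p)\big)$. This module has a filtration whose factors are quotients of $A/\vartheta_i$ for $0\le i<p-j$. So the product of these $\vartheta_i$ annihilates $A$. With the symmetry we get
$$\vartheta_0\vartheta_1\cdots\vartheta_{p-j-1}=0,\qquad \vartheta_{-j}\cdots\vartheta_{-1}=0. \tag{7}$$

*Two quotients.* By (6), sections of $\mathcal E$ and of $\mathcal E|_{F_p}$ correspond after any base change. So $\sigma$ lifts to a deformation of $E$ exactly when $\vartheta_0$ vanishes on it, and the lift is then unique up to units. The Koszul complex of the lift presents the deformation as an extension (5). Hence $A/\vartheta_0$ represents the same functor as the local ring of $G$ at the generic point of $F_p$. Thus
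$$\operatorname{length}A/\vartheta_0=j,\qquad\operatorname{length}A/\vartheta_{-j}=p-j. \tag{8}$$

Restrict the extension over $A/\vartheta_0$ to $F_p$, and twist by $\nu^{-1}$. Since $\nu^{-1}$ and $\nu^j$ have no cohomology, its $H^1$ is $\mathcal O_z\otimes\mathcal O_{F_p}$, which has length one. Therefore $(\vartheta_0,\vartheta_{-1})=\mathfrak m$.

*Transversality.* We claim that
$$(\vartheta_i,\vartheta_{i'})=\mathfrak m\qquad\text{for }0\le i<p-j,\quad -j\le i'<0. \tag{9}$$
Over $B=A/(\vartheta_i,\vartheta_{i'})$ there is a map $\nu^{-i}\oplus\nu^{-i'}\to\mathcal E|_{F_p}$ whose two components are nonzero modulo $\mathfrak m$. As $i\not\equiv i' \bmod p$, their reductions vanish at different points and so generate $\mathcal O(z)$. The determinant of the map is a section of $\nu^{i+i'+j+1}\otimes B$, and it vanishes because $0<i+i'+j+1<p$.

The image is thus a line subbundle of degree $1$, with quotient of degree $-1$. So every twist of degree zero has $H^1$ free of rank one over $B$. In particular $\vartheta_0$ and $\vartheta_{-1}$ vanish in $B$, which proves (9).

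*The length.* If $j=1$ or $j=p-1$, the result follows from (7) and (8). Otherwise put $s=\vartheta_0$ and $t=\vartheta_{-j}$. They generate $\mathfrak m$ by (9), and neither does so alone by (8). So $A=R/I$, where $R$ is the power series ring in $s,t$ over the residue field, $\mathfrak n=(s,t)$, and $I\subset\mathfrak n^2$. As $A$ is a complete intersection, $I$ has two generators.

Lift the other $\vartheta_i$ to $R$, and let $f_1,f_2\in I$ be the two products in (7). By (9), any factor of $f_1$ and any factor of $f_2$ together generate $\mathfrak n$. So up to units, $(f_1,f_2)$ reduces to $(0,t^j)$ modulo $s$, and to $(s^{p-j},0)$ modulo $t$. By (8), the images of $I$ in $R/s$ and $R/t$ are $(t^j)$ and $(s^{p-j})$. Hence $f_1,f_2$ are independent in $I/\mathfrak nI$, and so generate $I$. Additivity of intersection multiplicities gives $\operatorname{length}A=j(p-j)$. ∎

By 4.1 and 4.2,
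$$\int_{M_1}\mu(x)=\gamma\,(k.x),\qquad \gamma=\gamma_{p,q}+\gamma_{q,p},\qquad \gamma_{p,q}=q\sum_{\substack{0<d<q\\ d\text{ odd}}}j(p-j), \tag{10}$$
where $j$ is defined by $0\le j<p$ and $jq\equiv d-q \bmod p$.

### IV.b Planes of extensions

Let $e\in k^\perp$ with $e^2=-2$, and normalize the sheaves in $M$ by $c_1=K+2e$. Then $\chi(E)=-2$. So $V_e=-R\,\mathrm{pr}_{M*}\mathcal E$ is a class of rank two in the K-theory of $M$. Put
$$\zeta_m=K+2e-2mk,$$
so that $\zeta_m^2=-8$. Let $N(e)$ be the largest $m$ with $\zeta_m.H>0$, and note that $N(e+k)=N(e)+1$. Write $\langle p,q\rangle$ for the set of nonnegative integral combinations of $p$ and $q$.

**4.3 Proposition.** *If $\kappa\le N(e)<pq$, then*
$$\int_Mc_3(V_e)\,\mu(x)^2=\sum_{m\in\langle p,q\rangle,\ m\le N(e)}\tfrac14(\zeta_m.x)^2 .$$

*Proof.* A nonzero map $E\to\mathcal O(K)$ has image with first Chern class $K-C$, where $C\ge0$. Its kernel has $\zeta=K-2e-2C$. By (3), $C$ has class $rk$ with $r\ge0$. Then $\zeta=-\zeta_{\kappa-r}$, which is negative on $H$ because $\kappa\le N(e)$. This contradicts stability, so $H^2(E)=0$ throughout $M$.

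Hence $R\,\mathrm{pr}_{M*}\mathcal E$ is represented by a map of bundles $V_0\to V_1$ with kernels $H^0(E)$. We determine its degeneracy scheme $W$.

Suppose that $E$ has a section. By (3), the saturated subsheaf it generates has first Chern class $mk$ with $m\in\langle p,q\rangle$. Stability gives $m\le N(e)$. Since $\zeta_m^2=-8$, we obtain a nonsplit extension of line bundles
$$0\to\mathcal O(mk)\to E\to\mathcal O(\zeta_m+mk)\to0. \tag{$**$}$$
The quotient has no sections and $m<pq$, so $h^0(E)=1$. Thus $E$ determines $m$, and the extension class up to a scalar. By Riemann–Roch, $h^1(-\zeta_m)=3$.

Conversely, take a nonsplit extension $(**)$ with $m$ in this range. A destabilizing line bundle has class $\zeta_m+mk-C$ with $C\ge0$. By (3), $C$ has class $rk$, and being destabilizing means that $m+r\le N(e)$. So $r<pq$, and $C$ is supported on $F_p\cup F_q$. The extension class dies in $H^1(-\zeta_m+C)$, contrary to (1). So $E$ is stable. As a set, $W$ is therefore the disjoint union of the planes $\mathbb PH^1(-\zeta_m)$.

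The tangent space of $W$ at $E$ is the kernel of the map $H^1(\mathcal End\,E)\to H^1(E)$ given by the section. The bundle $\mathcal End\,E$ is filtered with factors $\mathcal O(-\zeta_m)$, $\mathcal O^2$, $\mathcal O(\zeta_m)$. The image of a tangent vector in $H^1(\zeta_m)$ dies in $H^1(\zeta_m+mk)$, so it is zero by (1). As $H^1(\mathcal O)=0$, the vector comes from $H^1(-\zeta_m)$. The extension class itself maps to zero, so the tangent space has dimension at most two.

Thus $W$ is smooth of dimension two. By 3.2, $M$ is Cohen–Macaulay of pure dimension five, and Porteous' formula shows that $c_3(V_e)\cap[M]$ is the sum of the planes. On a plane with hyperplane class $h$, the universal extension has $c_2-\frac14c_1^2=-\frac14(\zeta_m-h)^2$. So $\mu(x)=\frac12(\zeta_m.x)h$ there. ∎

### IV.c The Porteous class

Let $\Omega=\sum y_i\otimes y^i$, where $(y_i)$ and $(y^i)$ are dual bases of $H^2(S)$. We also write $\Omega$ for the class $\sum\mu(y_i)\mu(y^i)$.

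**4.4 Proposition.** *There is a function $\rho(x)$, independent of $e$, such that*
$$\int_Mc_3(V_e)\,\mu(x)^2=\tfrac16D(e,e,e,x,x)+\tfrac1{12}D(e,\Omega,x,x)+\tfrac\gamma6(e.x)(k.x)+\rho(x).$$

*Proof.* In this proof $c_i$ and $\mathrm{ch}_i$ denote the rational classes of the formal twist $\mathcal E\otimes(\det\mathcal E)^{-1/2}$. They do not depend on $e$, and
$$\mathrm{ch}_2=-c_2,\qquad\mathrm{ch}_3=\tfrac12c_3,\qquad\mathrm{ch}_4=\tfrac1{12}c_2^2-\tfrac16c_4 .$$
Put $\lambda=\mu(e)$, $\wp=c_2/\mathrm{pt}$ and $\delta=c_3/S$. Since $c_2/S=2$, the Künneth formula gives $c_2^2/S=\Omega+4\wp$ and $c_2^2/e=2\lambda\wp$.

The third Chern class of a class of rank two is unchanged by twisting. So we may replace $V_e$ by its twist $V$ by $(\det\mathcal E|_{\mathrm{pt}\times M})^{-1/2}$. Since $\exp(K/2+e)\operatorname{td}S=1+e$, Grothendieck–Riemann–Roch gives $\mathrm{ch}_i(V)=-\mathrm{ch}_{i+2}/S-\mathrm{ch}_{i+1}/e$. Explicitly,
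$$\begin{aligned}
\mathrm{ch}_1(V)&=\lambda-\tfrac12\delta,\\
\mathrm{ch}_2(V)&=-\tfrac1{12}(\Omega+4\wp)+\tfrac16(c_4/S)-\tfrac12(c_3/e),\\
\mathrm{ch}_3(V)&=-\tfrac16\lambda\wp+\tfrac16(c_4/e)-\mathrm{ch}_5/S .
\end{aligned}$$
Substitute these in $c_3(V)=\frac16\mathrm{ch}_1(V)^3-\mathrm{ch}_1(V)\mathrm{ch}_2(V)+2\,\mathrm{ch}_3(V)$. The terms in $\lambda\wp$ cancel. The remaining terms involving $e$ are
$$\tfrac16\lambda^3+\tfrac1{12}\lambda\Omega
+\Big[\tfrac12\lambda(c_3/e)-\tfrac14\lambda^2\delta\Big]
+\Big[\tfrac18\lambda\delta^2-\tfrac16\lambda(c_4/S)-\tfrac14\delta(c_3/e)+\tfrac13(c_4/e)\Big]. \tag{11}$$

To evaluate the brackets, resolve $\mathcal E$ by two vector bundles, and let $Y\subset S\times M$ be the degeneracy scheme of the resolution. We claim that $Y$, as a scheme, is the $\mathbb P^1$-bundle over $S\times M_1$ parametrizing quotients $E_1\to\mathcal O_z$.

Taking kernels maps this bundle to $Y$. Conversely, consider a map $T\to Y$, and let $\Gamma\subset S\times T$ be the graph of its first component. Near a point of $\Gamma$, the family is the cokernel of a map $(f_1,f_2,f_3):\mathcal O\to\mathcal O^3$ vanishing on $\Gamma$, where $f_1,f_2$ restrict to local coordinates on $S$. Then $f_1,f_2$ generate the ideal of $\Gamma$, and a change of basis makes $f_3=0$. So the family is locally $I_\Gamma\oplus\mathcal O$. Its double dual is a family in $M_1$, and the quotient is a line bundle on $\Gamma$. This gives the inverse map.

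In particular $Y$ has codimension three. By Porteous' formula, $c_3$ and $c_4$ are represented by $[Y]$ and $\xi\cap[Y]$, where $\xi$ is the class of the line bundle $\mathcal Ext^1(\mathcal E,\mathcal O)\otimes(\det\mathcal E)^{1/2}$ on $Y$.

Over a fibre $\mathbb P^1$ of $Y$, the family is the kernel of $E_1\to\mathcal O_z\boxtimes\mathcal O(1)$. Its $\mathrm{ch}_3$ has degree $-1$, and its $\mathcal Ext^1(\cdot,\mathcal O)$ is $\mathcal O_z\boxtimes\mathcal O(-1)$. So $\delta$ and $\xi$ have degrees $-2$ and $-1$ on the fibres. On the other hand, $\mu(y)|_Y$ is the pullback of the class $y+\mu(y)$ from the threefold $S\times M_1$.

Multiply (11) by $\mu(x)^2$ and integrate. The first bracket gives integrals over $Y$ of four divisor classes pulled back from this threefold, and these vanish. For the second bracket, (10) and $k.e=0$ give
$$\int_{S\times M_1}(e+\mu(e))(x+\mu(x))^2=\int_{S\times M_1}e\,(x+\mu(x))^2=2\gamma(e.x)(k.x).$$
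The bracket contributes this number times $-\frac28+\frac16+\frac24-\frac13=\frac1{12}$. ∎

## V. Combinatorics

**5.1 Lemma.** $6\gamma=(p^2-1)(q^2-1)$.

*Proof.* Let $t$ run through the numbers $\pi i/p$ with $0<i<p$. Parseval's identity for an interval of length $j$ in $\mathbb Z/p$ gives $j(p-j)=\sum_t\sin^2jt/\sin^2t$. Replacing $t$ by $qt$ permutes the terms, so
$$j(p-j)=\sum_t\frac{\sin^2rt}{\sin^2qt}\qquad\text{if } r\equiv jq \pmod p.$$
This is even in $r$ and vanishes at $r=0$. Hence $\gamma_{p,q}$ is $q/2$ times its sum over $r=1-q,\,3-q,\dots,q-1$. Using
$$\sum_r\sin^2rt=\frac q2-\frac{\sin2qt}{2\sin2t},\qquad\sum_t\frac1{\sin^2qt}=\frac{p^2-1}3,$$
we find
$$\gamma_{p,q}=\frac{q^2(p^2-1)}{12}-\frac q2\sum_t\frac{\cot qt}{\sin2t}
=\frac{q^2(p^2-1)}{12}-\frac{pq}2\sum_t\operatorname{Res}_tf,\qquad f(w)=\frac{\cot pw\,\cot qw}{\sin2w}.$$
If $t=\pi/2$ occurs, then $q$ is odd, and the quotients by $\sin 2t$ are understood as limits.

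The poles appearing for $\gamma_{p,q}$ and $\gamma_{q,p}$ are distinct, and they include all poles of $f$ modulo $\pi$ except $0$. The function $f$ has period $\pi$ and tends to zero as $|\operatorname{Im}w|\to\infty$, so its residues sum to zero. Since $\operatorname{Res}_0f=(2-p^2-q^2)/(6pq)$, we get
$$12\gamma=q^2(p^2-1)+p^2(q^2-1)+2-p^2-q^2=2(p^2-1)(q^2-1).\qquad∎$$

**Proof of the theorem.** Choose $e\in k^\perp$ with $e^2=-2$. Adding a multiple of $k$, arrange that $N(e)=\kappa$. Then $N(e+qk)=(q-1)p$, so 4.3 applies to both $e$ and $e+qk$. Put $u=e+\frac q2k$. We compute
$$\int_M\big(c_3(V_{e+qk})-c_3(V_e)\big)\mu(x)^2$$
in two ways.

In 4.3, the term with index $m+q$ for $e+qk$ equals the term with index $m$ for $e$. The indices left over are $0,p,\dots,(q-1)p$. So the difference is
$$\sum_{i=0}^{q-1}\Big(u.x+\big(\tfrac{q-1}2-i\big)p\,(k.x)\Big)^2=q(u.x)^2+\tfrac1{12}p^2q(q^2-1)(k.x)^2 .$$
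In 4.4, use $(e+qk)^3-e^3=3q\,u^2k+\frac14q^3k^3$. Equating the two results and multiplying by $12/q$ gives
$$6P(u,u,x,x)+\tfrac{q^2}2P(k,k,x,x)+P(\Omega,x,x)+2\gamma(k.x)^2=12(u.x)^2+p^2(q^2-1)(k.x)^2. \tag{12}$$

Now insert $P=aQ^2+bQk^2+ck^4$ from 3.3. Since $u.u=-2$, $u.k=k.k=0$ and $b_2(S)=10$, polarization gives
$$\begin{aligned}
6P(u,u,x,x)&=4a(u.x)^2-4a(x.x)-2b(k.x)^2,\\
P(k,k,x,x)&=\tfrac23a(k.x)^2,\\
P(\Omega,x,x)&=4a(x.x)+\tfrac73b(k.x)^2 .
\end{aligned}$$
So the left side of (12) is $4a(u.x)^2+\frac13(b+aq^2+6\gamma)(k.x)^2$. The linear forms $u$ and $k$ are independent. Hence $a=3$ and, by 5.1,
$$b=3(p^2q^2-p^2-q^2)-(p^2-1)(q^2-1)=2p^2q^2-2p^2-2q^2-1 .$$
By 2.1, $q_S(n)=nP$. This proves the theorem. ∎
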